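\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{conjecture}{Conjecture}[section]

\title[The mixing threshold in the Goresky-Klapper problem]{The mixing threshold in the generalized Goresky-Klapper problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x)=Ax^k$ mod $p$ permute $\{1,\ldots,p-1\}$, with $k\neq 1,(p+1)/2$. The image of every residue class mod $n$ is known to meet every residue class mod $n$ when $p\gg n^{184/3}$. We find the exact exponent at which this happens for almost all pairs of classes. If $p>n^4$ then, whatever $A$ and $k$ are, only $O(n^{2-1/28})$ of the $n^2$ pairs are missed, while for any smaller exponent almost all pairs can be missed. In the wider range $p>n^{18/5+\ve}$ we obtain an asymptotic formula in mean square. The main ingredient is a bound, uniform in $k$, for the fourth moment of binomial exponential sums.
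\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $A$ and $k$ be integers with
\begin{equation}\label{range}
p\nmid A,\qquad 1\leq k<p-1,\qquad \gcd(k,p-1)=1,
\end{equation}
so that $f(x)=Ax^k$ mod $p$ permutes $I=\{1,\ldots,p-1\}$. We assume \eqref{range} throughout. Goresky and Klapper \cite{GK} conjectured that for $p>13$ the identity is the only such map that preserves parity. Bourgain, Cochrane, Paulhus and Pinner \cite{BCPP} proved this for large $p$, and Cochrane and Konyagin \cite{CK} proved it in full.

The papers \cite{PartI,PartII} replace parity by the residue mod $n$. For $0\leq i,j<n$ put
$$ I_j:=\{x\in I: x\equiv j \text{ mod } n\},\qquad N_{ij}:=|f(I_i)\cap I_j|. $$
Let $Z(f,n)$ be the number of pairs $(i,j)$ with $N_{ij}=0$. A map with $Z(f,n)>0$ is said to be of Type (iv). The identity map and $x^{(p+1)/2}$ miss almost all pairs when $n$ is large, however large $p$ is. For the other exponents, Cochrane, Mossinghoff, Pinner and Richardson proved the following \cite[Theorem 1.4]{PartII}.

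\begin{theorem}\label{old}
If $k\neq 1,(p+1)/2$ and $p>4\cdot 10^{29}n^{184/3}$, then $Z(f,n)=0$.
\end{theorem}

This leaves open how large $p$ really has to be before $f$ mixes the classes. For a fixed $k$, Weil's bound shows that $p\geq 16.2|k-1|^2n^4$ is enough \cite{PartI}, but that says nothing once $|k|>\sqrt p$. Our main result is that, for almost all pairs, $p>n^4$ is enough for every $k$.

\begin{theorem}\label{main}
Suppose that $k\neq 1,(p+1)/2$ and $n\geq2$.
\begin{itemize}
\item[(a)] If $p>n^4$ then $Z(f,n)\ll n^{2-1/28}$.
\item[(b)] If $p>16n^4$ then $Z(f,n)\ll n^3p^{-5/18+\ve}$.
\end{itemize}
\end{theorem}

Here and below $\ve>0$ is arbitrary, and implied constants depend at most on $\ve$. The exponent $4$ is best possible.

\begin{example}\label{sharp}
For each $\ve>0$ there are infinitely many primes $p\equiv1$ mod $8$ having a permutation $f(x)=Ax^{(p+3)/4}$ mod $p$ with
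$$ Z(f,n)\geq n^2-np^{1/4+\ve}\qquad\text{for all } 2\leq n<p. $$
\end{example}

These maps are made of four linear pieces. To describe the linear pieces in general, write as in \cite{PartII}
$$ d:=\gcd(k-1,p-1),\qquad L:=(p-1)/d,\qquad \mathscr C:=\{Ax^{k-1}: x\in\F_p^*\}. $$
Then $|\mathscr C|=L$, and each $x$ has $f(x)\equiv Cx$ for some $C\in\mathscr C$. The exponents $k=1$ and $(p+1)/2$ are those with $L=1$ and $L=2$. Put
$$ M_{ij}(C):=|\{x\in I_i: Cx \text{ mod } p\in I_j\}|. $$
The next theorem shows that the linear pieces determine the distribution of $f$ in a range extending well below $p=n^4$.

\begin{theorem}\label{meansq}
For $2\leq n\leq\sqrt p$ we have
\begin{align}
\sum_{i,j}\Big(N_{ij}-\frac1L\sum_{C\in\mathscr C}M_{ij}(C)\Big)^2&\ll \frac{p^{31/18+\ve}}{n},\label{ms1}\\
\sum_{i,j}\Big(N_{ij}-\frac p{n^2}\Big)^2&\ll \frac{p^{31/18+\ve}}{n}+d^2p^{\ve}.\label{ms2}
\end{align}
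\end{theorem}

These bounds should be compared with $\sum_{i,j}(p/n^2)^2=p^2/n^2$. Thus $N_{ij}\sim p/n^2$ for almost all pairs when $p>n^{18/5+\ve}$ and $d<p^{1-\ve}/n$. The asymptotic formula for individual pairs in \cite{PartI} needs $p>n^{184/3}$.

Theorem \ref{meansq} rests on a bound for the number $T_k$ of solutions of
$$ x_1+x_2=x_3+x_4,\qquad x_1^k+x_2^k=x_3^k+x_4^k,\qquad x_1,\ldots,x_4\in\F_p^*. $$

\begin{theorem}\label{energy}
We have $T_k\ll p^{22/9+\ve}+d^3$.
\end{theorem}

The term $d^3$ is needed, because of the solutions in which all the $x_i^{k-1}$ are equal. The previous uniform bound, for $d$ not too large, was $T_k\ll p^{66/23}$, due to Cochrane and Pinner \cite{CP}. It is the source of the exponent $184/3$. Shparlinski and Voloch \cite{SV} have stronger bounds for small $k$. In the proof of Theorem \ref{main}, the exponent $66/23$ would lead to the condition $p>n^{46/3+\ve}$, and $5/2$ would lead to $p>n^{4+\ve}$. We reach $p>n^4$ because $22/9<5/2$.

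The proof of Theorem \ref{energy} has two parts. The first is Stepanov's method, in the form used for subgroups by Heath-Brown and Konyagin \cite{HBK}; see also \cite{CZ}. We take the exponents of the auxiliary polynomial from the lattice $v\equiv ku$ mod $(p-1)$, and treat the value of $x^k$ as a second variable. This requires a new nonvanishing result, Lemma \ref{zero}, which is in the spirit of the zero estimates of transcendence theory \cite{Ph}.

The second part is Shkredov's eigenvalue method \cite{Sh}; see \cite{MRSS} for subgroups of $\F_p^*$, and \cite{OSS} for the exponent $22/9$ over the reals. Its input here is the Szemer\'edi-Trotter theorem for $\F_p$, proved recently by Lewko \cite{Lewko} and independently by Miao and Xie \cite{MX}.

In deducing the other results we borrow three further ideas: averaging over small frequencies by multiplicative energy, as in \cite{KS}; the relation between three elements of $\mathscr C$ used in \cite[Section 4]{PartII}; and Daniel's method \cite{Daniel} of summing lattice point errors.

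\section{Conjectures}

Let $C(n)$ be the least number such that $Z(f,n)=0$ whenever $p>C(n)$ and $k\neq1,(p+1)/2$. The computations in \cite{PartII} for $n\leq12$ suggested that $C(n)\leq 6n^3$. By Example \ref{sharp} this fails for infinitely many $n$, and Theorem \ref{main} points to the following replacement.

\begin{conjecture}\label{conj}
We have $C(n)\ll n^{4+\ve}$.
\end{conjecture}

We do not prove this, since Theorem \ref{main}(a) allows a small set of missed pairs. Part (b) shows that this set is empty for larger $p$, giving $C(n)\ll n^{54/5+\ve}$.

One also expects $T_k\ll p^{2+\ve}$ for $d\leq \sqrt p$. By the argument of Section \ref{secms}, that would give $N_{ij}\sim p/n^2$ for almost all pairs once $p>n^{2+\ve}$, for those $d$.

\section{Linear relations between the functions $x^v(1-x)^{v'}$}

Let
$$ \Lambda:=\{(u,v)\in\Z^2: v\equiv ku \text{ mod } (p-1)\}. $$
This lattice has determinant $p-1$. If one coordinate of a point of $\Lambda$ is zero, then the other is a multiple of $p-1$. For $m=(u,v,u',v')\in\Lambda^2$ put
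$$ \phi_m:=x^v(1-x)^{v'}\in\F_p(x). $$
The derivation $\partial:=x(1-x)\,d/dx$ satisfies
\begin{equation}\label{deriv}
\partial(P\phi_m)=P^*\phi_m,\qquad P^*:=x(1-x)P'+\big(v(1-x)-v'x\big)P,
\end{equation}
and $\deg P^*\leq\deg P+1$ for every polynomial $P$. A \emph{relation} is a finite family of polynomials $P_m\in\F_p[x]$ with $\sum_mP_m\phi_m=0$. Its \emph{degree} is $\max_m\deg P_m$, and its \emph{support} is the set of $m$ with $P_m\neq0$.

We use two standard facts. First, a symmetric convex body $K\subset\mathbb R^q$ satisfies
\begin{equation}\label{vdc}
\operatorname{vol}K\leq 2^q\,|K\cap\Z^q|,
\end{equation}
because some translate of $K/2$ contains at least $2^{-q}\operatorname{vol}K$ lattice points. The second is Kushnirenko's theorem \cite{Ku}, which holds over every algebraically closed field \cite{Rojas}. If $N$ Laurent polynomials in $N$ variables have all their exponents in a convex body $\Delta$, then they have at most $N!\operatorname{vol}\Delta$ isolated common zeros with nonzero coordinates.

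\begin{lemma}\label{zero}
There is an absolute constant $c>0$ with the following property. Let $D,U$ be positive integers with $DU^2\leq cp$, let $V=p/200$, and let
$$ K:=\{(u,v,u',v')\in\mathbb R^4: |u|,|u'|\leq U,\ |v|,|v'|\leq V\}. $$
If there is a nonzero relation of degree at most $D$ supported in $K$, then there is a point $(u,v)\in\Lambda$ with $0<|u|,|v|<p$ and $|uv|\ll DU$.
\end{lemma}

\begin{proof}
The implied constants below do not depend on $c$, which we take sufficiently small. In particular $p\geq 1/c$ is large.

\smallskip\noindent{\bf Step 1: A minimal subspace.}
Let $q\leq4$ be least such that, for some subspace $\mathscr H\subseteq\mathbb R^4$ of dimension $q$, there is a nonzero relation of degree at most $D$ supported in
$$ K':=\mathscr H\cap2^{4-q}K. $$
Clearly $q\geq1$, so $K'\subseteq 8K$. Put $\mathscr M:=\Lambda^2\cap K'$.

For every nonzero relation of degree at most $D$ supported in $\mathscr M$, the differences of points of its support span $\mathscr H$. Otherwise, dividing by one of its $\phi_m$ would give a relation supported in $2^{5-q}K$ and in a smaller subspace, contrary to the choice of $q$. In particular $\Lambda^2\cap\mathscr H$ has rank $q$. We identify it with $\Z^q$, and measure volumes in $\mathscr H$ accordingly.

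If $m_1,\ldots,m_q\in2K'$, then $K'$ contains the convex hull of the points $\pm m_i/2$. So by \eqref{vdc}
$$ |\det(m_1,\ldots,m_q)|\leq q!\operatorname{vol}K'\leq384|\mathscr M|\leq384(16U+1)^2<p. $$
Here we used that each $u$ occurs with at most one $v$ in the range $|v|\leq8V$. We conclude:
\begin{itemize}
\item[($*$)] for every nonzero relation of degree at most $D$ supported in $\mathscr M$, the differences of points of its support span $\F_p^q$ after reduction mod $p$.
\end{itemize}

\smallskip\noindent{\bf Step 2: Relations with independent gradients.}
From now on all relations are supported in $\mathscr M$. For a relation $Q=(P_m)$ put
$$ \nabla Q:=\sum_mP_m\phi_m\cdot m\in\F_p(x)^q. $$
Let $W_a$ be the $\F_p(x)$-span of the vectors $\nabla Q$ with $\deg Q\leq a$. By \eqref{deriv}, $Q^*=(P_m^*)$ is again a relation, and $\partial\nabla Q=\nabla Q^*$. Hence $\partial W_a\subseteq W_{a+1}$.

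We claim that $W_{D+4}=\F_p(x)^q$. If not, then $W_a=W_{a+1}\neq\F_p(x)^q$ for some $D\leq a\leq D+3$. Take the reduced row echelon basis of $W_a$. Applying $\partial$ to a basis vector gives a vector of $W_a$ that vanishes in every pivot position, and so is zero. Thus the entries of the basis lie in $\F_p(x^p)$.

Each entry is also a quotient of two minors, of order at most $3$, formed from vectors $\nabla Q$ with $\deg Q\leq a$. After multiplication by $(x(1-x))^{\lfloor8V\rfloor}$ those vectors have polynomial entries of degree at most $D+3+32V$. So each entry of the basis is a rational function of degree at most $3(D+3+32V)<p$, and must be constant.

Hence there is a nonzero $\theta\in\F_p^q$ orthogonal to $W_a$. This means that if $(P_m)$ is a relation of degree at most $D$, then so is $((\theta\cdot m)P_m)$. By iteration, so is $(g(\theta\cdot m)P_m)$ for every $g\in\F_p[X]$. Start with a nonzero relation, and take for $g$ the indicator function of a value of $\theta\cdot m$ on its support. We obtain a nonzero relation on whose support $\theta\cdot m$ is constant. This contradicts ($*$), and proves the claim.

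\smallskip\noindent{\bf Step 3: A degree bound.}
By Step 2 there are relations $Q_i=(P_{i,m})$, $1\leq i\leq q$, of degree at most $D+4$ with $\det(\nabla Q_1,\ldots,\nabla Q_q)\neq0$. Let
$$ F_i(x,z):=\sum_mP_{i,m}(x)z^m,\qquad z=(z_1,\ldots,z_q). $$
Put $z(x):=(\phi_{e_1},\ldots,\phi_{e_q})$, where $e_1,\ldots,e_q$ is the standard basis of $\Z^q$. Then $\phi_m=z(x)^m$, so the $F_i$ vanish on the curve $\Gamma=\{(x,z(x)):x\neq0,1\}$. Along $\Gamma$ the matrix $(z_j\,\partial F_i/\partial z_j)$ has rows $\nabla Q_i$. So at all but finitely many points of $\Gamma$, the variety $F_1=\cdots=F_q=0$ is a smooth curve, and $\Gamma$ is its only component through the point.

Let $\ell$ be the largest value of $\max(|v|,|v'|)$ on $\mathscr M$, attained at $m_0$. Then $1\leq\ell\leq8V$. The degree of $\phi_{m_0}$ is at least $\ell$ and at most $2\ell<p$, so $\phi_{m_0}$ is separable. For all but finitely many $\gamma\in\overline{\F}_p$, the system
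$$ F_1=\cdots=F_q=z^{m_0}-\gamma=0 $$
therefore has at least $\ell$ isolated solutions on $\Gamma$. Its exponents lie in $[0,D+4]\times K'$. Kushnirenko's theorem and \eqref{vdc} give
\begin{equation}\label{ell}
\ell\ll D|\mathscr M|\leq DJ^2,
\end{equation}
where $J$ is the number of $(u,v)\in\Lambda$ with $|u|\leq8U$ and $|v|\leq\ell$.

\smallskip\noindent{\bf Step 4: Counting lattice points.}
Suppose that these $J$ points are not collinear. Their convex hull then splits into at least $J-2$ triangles, each of area at least $(p-1)/2$, so $J\ll U\ell/p$. Now \eqref{ell} gives $p^2\ll DU^2\ell\leq cp^2$, which is false for small $c$.

So the $J$ points are integer multiples of one of them, say $(u,v)$, with $0<|u|,|v|<p$. Then $J\ll\min(U/|u|,\ell/|v|)$, and so $J^2\ll U\ell/|uv|$. By \eqref{ell} we have $|uv|\ll DU$.
\end{proof}

\section{Solutions of $x^k+(1-x)^k=\lambda$}

For $\lambda\in\F_p^*$ let
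$$ \nu(\lambda):=|\{x\in\F_p\setminus\{0,1\}: x^k+(1-x)^k=\lambda\}|,\qquad E_j:=\sum_{\lambda}\nu(\lambda)^j. $$
Write $\nu=\nu_0+\nu_1$, where $\nu_0$ counts the solutions with $x^{k-1}=(1-x)^{k-1}=\lambda$, and $\nu_1$ counts the others.

\begin{theorem}\label{stepanov}
For every $\mathscr P\subseteq\F_p^*$ we have $\sum_{\lambda\in\mathscr P}\nu_1(\lambda)\ll(p|\mathscr P|)^{2/3}$.
\end{theorem}

\begin{proof}
Let $t=|\mathscr P|\geq1$, and put
$$ D:=\lfloor c_1(p/t^2)^{1/3}\rfloor,\qquad U:=10^6\,tD. $$
We fix the constant $c_1>0$ small enough that $DU^2\leq cp$. If $D=0$ then $t\gg\sqrt p$, and the trivial bound $p$ suffices. So assume that $D\geq1$, and take $V$ and $K$ as in Lemma \ref{zero}.

Given a solution $x$ counted by $\nu(\lambda)$, put $X:=x^k/\lambda$. Then $1-X=(1-x)^k/\lambda$, and so
\begin{equation}\label{subst}
x^v=(\lambda X)^u,\qquad (1-x)^v=(\lambda(1-X))^u\qquad\text{for all }(u,v)\in\Lambda.
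\end{equation}
The solutions counted by $\nu_1(\lambda)$ are those with $X\neq x$.

\smallskip\noindent{\bf Case 1:} There is a nonzero relation of degree at most $D$ supported in $K$.

Take $(u,v)$ from Lemma \ref{zero}. For fixed $\lambda$, the equations \eqref{subst} define two curves of bidegree $(|v|,|u|)$ in the variables $(x,X)$. The logarithmic derivatives of $x^vX^{-u}$ and $(1-x)^v(1-X)^{-u}$ have determinant
$$ \frac{uv\,(X-x)}{xX(1-x)(1-X)}. $$
So the curves meet transversally at each solution with $X\neq x$. B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$ gives $\nu_1(\lambda)\leq2|uv|\ll DU$. The sum over $\mathscr P$ is therefore $O(t^2D^2)=O((pt)^{2/3})$.

\smallskip\noindent{\bf Case 2:} There is no such relation.

Consider
$$ \Phi=\sum_{m\in\Lambda^2\cap K}P_m\phi_m,\qquad \deg P_m\leq D. $$
By \eqref{vdc}, at least $UV/(p-1)\geq U/200$ points of $\Lambda$ have $|u|\leq U$ and $|v|\leq V$. So the $P_m$ have at least $DU^2/40000$ coefficients in all. By \eqref{deriv} we have $\partial^j\Phi=\sum_mP_{m,j}\phi_m$, where $\deg P_{m,j}\leq D+j$ and $P_{m,j}$ depends linearly on $P_m$.

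We require the identities
\begin{equation}\label{conds}
\sum_{m=(u,v,u',v')}P_{m,j}(x)\,\lambda^{u+u'}X^{U+u}(1-X)^{U+u'}=0\quad\text{in }\F_p[x,X]
\end{equation}
for all $\lambda\in\mathscr P$ and $0\leq j<D$. The number of linear conditions is at most
$$ tD\cdot2D(4U+1)\leq10tD^2U<DU^2/40000. $$
So there is a solution with the $P_m$ not all zero, and in the present case $\Phi\neq0$.

By \eqref{subst} and \eqref{conds}, $\partial^j\Phi$ vanishes for all $j<D$ at each $x$ counted by some $\nu(\lambda)$, $\lambda\in\mathscr P$. Since $x\neq0,1$ and $D<p$, such an $x$ is a zero of $\Phi$ of order at least $D$. The polynomial $(x(1-x))^{\lfloor V\rfloor}\Phi$ has degree at most $D+4V\leq p$. Hence $\sum_{\lambda\in\mathscr P}\nu(\lambda)\leq p/D\ll(pt)^{2/3}$.
\end{proof}

\begin{lemma}\label{third}
If $L\geq p^{1/5}$ then $E_3\ll p^2\log p$.
\end{lemma}

\begin{proof}
By Theorem \ref{stepanov}, the $t$-th largest value of $\nu_1$ is $O(p^{2/3}t^{-1/3})$. So $\sum\nu_1(\lambda)^3\ll p^2\log p$.

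For a solution counted by $\nu_0$, the quotient $x/(1-x)$ is a $d$-th root of unity. Hence $\sum\nu_0(\lambda)\leq d$. For $y\in\F_p^*$, the indicator function of the set $\{x\in\F_p^*:x^{k-1}=y^{k-1}\}$ is
\begin{equation}\label{indic}
\frac1L\sum_{\chi^L=\chi_0}\chi(x/y),
\end{equation}
where $\chi_0$ is the principal character. A Jacobi sum has modulus at most $\sqrt p$ unless both characters are principal, so $\nu_0(\lambda)\leq p/L^2+\sqrt p$. Thus $\sum\nu_0(\lambda)^3\ll p^3/L^5+p^2\ll p^2$.
\end{proof}

Lemma \ref{third} and Cauchy's inequality give $E_2\ll p^{3/2+\ve}$. To do better we use Lewko's theorem \cite[Theorem 1]{Lewko}: the number of incidences between $a$ distinct points and $b$ distinct lines in $\F_p^2$ is at most
\begin{equation}\label{ST}
3(ab)^{2/3}+a+b+ab/p.
\end{equation}

Let $G:=\{(x,x^k):x\in\F_p^*\}$. This is the kernel of the homomorphism
$$ (\F_p^*)^2\to\F_p^*,\qquad u=(u_1,u_2)\mapsto[u]:=u_2/u_1^k. $$
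Since $k$ is odd we have $[-u]=[u]$. Let $\rho(u)$ be the number of $(g,g')\in G^2$ with $g-g'=u$. Then $\rho(0)=p-1$, and $\rho(u)=0$ if exactly one coordinate of $u$ vanishes. Otherwise, writing the first coordinates of $g$ and $g'$ as $u_1x$ and $u_1(x-1)$ shows that $\rho(u)=\nu([u])$. Hence
\begin{equation}\label{rho}
T_k=\sum_u\rho(u)^2=(p-1)^2+(p-1)E_2,\qquad \sum_u\rho(u)^3=(p-1)^3+(p-1)E_3.
\end{equation}

\begin{theorem}\label{second}
If $L\geq p^{1/5}$ then $E_2\ll p^{13/9+\ve}$.
\end{theorem}

\begin{proof}
Write $E=E_2$, and let $\lesssim$ denote an inequality up to a factor $O((\log p)^{O(1)})$. Divide the $\lambda$ with $\nu(\lambda)\geq1$ into dyadic classes $\tau\leq\nu(\lambda)<2\tau$. Some class $\mathscr P$, of size $t$ and level $\tau$, has $t\tau^2\gtrsim E$. Put $\beta:=\sum_{\lambda\in\mathscr P}\nu(\lambda)\geq t\tau$. Lemma \ref{third} gives $t\tau^3\lesssim p^2$, so
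\begin{equation}\label{beta}
\beta\gtrsim E^2/p^2,\qquad t\lesssim\beta^2/E.
\end{equation}
If $\beta E\leq2p^2$ then $E\lesssim p^{4/3}$, and we are done. So assume that $\beta E>2p^2$.

Define two symmetric matrices indexed by $G$. Let $R(g,g'):=\rho(g-g')$. Let $B(g,g')$ be $1$ if $g\neq g'$ and $[g-g']\in\mathscr P$, and $0$ otherwise. The matrix $R$ is the Gram matrix of the indicator functions of the sets $g+G$, so it is positive semidefinite. Both matrices are unchanged when $g$ and $g'$ are multiplied by the same element of $G$. They therefore have constant row sums, equal to $p-1+E$ for $R$ and to $\beta$ for $B$. So the positive semidefinite matrix $BRB$ has the eigenvalue $\beta^2(p-1+E)$, and its trace satisfies
$$ \sum_{g_0,g_1,g_2\in G}B(g_0,g_1)B(g_0,g_2)\rho(g_1-g_2)\geq\beta^2E. $$

The terms with $g_1=g_2$ contribute $(p-1)^2\beta<\beta^2E/2$. Hence there is a dyadic class $\mathscr P'$, of size $t'$ and level $\tau'$, such that
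\begin{equation}\label{tri}
\beta^2E\lesssim\tau'\sum_{(u,w)\in\mathscr Z}c(u,w).
\end{equation}
Here $c(u,w):=|\{g\in G:g-u,\,g-w\in G\}|$, and $\mathscr Z$ is the set of pairs $(u,w)$ with
$$ u,\,w,\,u-w\in(\F_p^*)^2,\qquad [u],[w]\in\mathscr P,\qquad [u-w]\in\mathscr P'. $$
Grouping the pairs $g,g'$ counted by $c(u,w)^2$ according to $z=g-g'$, we get
\begin{equation}\label{csq}
\sum_{u,w}c(u,w)^2=\sum_z\rho(z)^3\lesssim p^3
\end{equation}
by \eqref{rho} and Lemma \ref{third}.

For $(u,w)\in\mathscr Z$ put $x=u_1/(u_1-w_1)$. Then $[u-w]=[u]x^k+[w](1-x)^k$. So $|\mathscr Z|/(p-1)$ is the number of incidences between the points of $\mathscr P\times\mathscr P$ and the lines
$$ x^kY_1+(1-x)^kY_2=\lambda,\qquad x\neq0,1,\quad\lambda\in\mathscr P'. $$
These lines are distinct, since the slope determines $x$. By \eqref{ST},
$$ |\mathscr Z|\ll p\big((pt^2t')^{2/3}+pt'+t^2t'\big). $$

Apply Cauchy's inequality to \eqref{tri}, and use \eqref{csq} with $t'\tau'^3\lesssim p^2$ and $t'\tau'^2\leq E$. This gives
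$$ \beta^4E^2\lesssim\tau'^2p^3|\mathscr Z|\lesssim p^6t^{4/3}+p^5E+p^4t^2E. $$
We now use \eqref{beta}, according to which term on the right is largest.
\begin{itemize}
\item The first term gives $\beta^{4/3}E^{10/3}\lesssim p^6$, and hence $E^6\lesssim p^{26/3}$.
\item The second gives $\beta^4E\lesssim p^5$, and hence $E^9\lesssim p^{13}$.
\item The third gives $E^3\lesssim p^4$.
\end{itemize}
In each case $E\lesssim p^{13/9}$.
\end{proof}

\section{Proofs of Theorems \ref{meansq} and \ref{energy}}\label{secms}

Write $e_m(x)=e^{2\pi ix/m}$, and let $\mathscr G:=\{x^{k-1}:x\in\F_p^*\}$, so that $\mathscr C=A\mathscr G$. Define
$$ S(a,b):=\sum_{x\in\F_p^*}e_p(ax+bx^k),\qquad S_0(a,b):=\frac1L\sum_{y\in\mathscr G}\sum_{x\in\F_p^*}e_p((a+by)x). $$
If $ab=0$ then $S(a,b)=S_0(a,b)$. If $ab\neq0$, then $S_0(a,b)$ equals $p/L-1$ when $-a/b\in\mathscr G$, and $-1$ otherwise. For $ab\neq0$ both sums depend only on $b/a^k$, and we write
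$$ S(a,b)-S_0(a,b)=\sigma(b/a^k). $$
With $\lambda$ running through $\F_p^*$, we have
\begin{equation}\label{S0}
\sum_\lambda|S_0(1,\lambda)|^2\ll p^2,\qquad\sum_\lambda|S_0(1,\lambda)|^4\ll p^4/L^3.
\end{equation}
Orthogonality gives $\sum_\lambda|S(1,\lambda)|^2\leq p^2$ and
\begin{equation}\label{orth}
p^2T_k=(p-1)^4+2(p-1)+(p-1)\sum_\lambda|S(1,\lambda)|^4.
\end{equation}

\begin{lemma}\label{fourth}
We have $\sum_{\lambda}|\sigma(\lambda)|^4\ll p^{31/9+\ve}$.
\end{lemma}

\begin{proof}
Suppose that $L\geq p^{1/5}$. Then Theorem \ref{second}, \eqref{rho} and \eqref{orth} give $\sum|S(1,\lambda)|^4\ll p^{31/9+\ve}$. The lemma follows from \eqref{S0}, since $p^4/L^3\leq p^{17/5}<p^{31/9}$.

Suppose that $L<p^{1/5}$. Split $S(a,b)$ according to the value of $x^{k-1}$, and insert \eqref{indic}. The principal character gives exactly $S_0(a,b)$. The other characters give $L(L-1)$ Gauss sums, each with a coefficient of modulus $1/L$. So $|\sigma(\lambda)|\leq L\sqrt p$, and
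\[ \sum_\lambda|\sigma(\lambda)|^4\leq L^2p\sum_\lambda|\sigma(\lambda)|^2\ll L^2p^3\leq p^{17/5}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Combine Lemma \ref{fourth} with \eqref{S0} and \eqref{orth}, noting that $p/L\ll d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meansq}]
Put $\Delta_{ij}:=N_{ij}-L^{-1}\sum_{C\in\mathscr C}M_{ij}(C)$. For $b$ mod $n$ and $0\leq x<p$ we have the finite Fourier expansion
$$ e_n(bx)=\sum_{u\in\F_p}\kappa_b(u)e_p(ux),\qquad|\kappa_b(u)|\ll\frac1{1+p\|b/n-u/p\|}, $$
where $\|\cdot\|$ is the distance to the nearest integer. In particular $\sum_u|\kappa_b(u)|\ll\log p$. It follows that
$$ \sum_{i,j}\Delta_{ij}e_n(bi+b'j)=\sum_{u,v\in\F_p^*}\kappa_b(u)\kappa_{b'}(v)\,\sigma(Av/u^k). $$
Apply Cauchy's inequality, sum over $b$ and $b'$, and use Parseval's identity mod $n$. We get
\begin{equation}\label{pars}
n^2\sum_{i,j}\Delta_{ij}^2\ll\log^2p\sum_\lambda W(\lambda)|\sigma(\lambda)|^2,
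\end{equation}
where
$$ W(\lambda):=\sum_{Av/u^k=\lambda}\omega(u)\omega(v),\qquad \omega(u):=\sum_{b\bmod n}|\kappa_b(u)|. $$

Let $\widehat\omega(\chi)=\sum_{u\neq0}\omega(u)\chi(u)$. Since $\chi\mapsto\chi^k$ permutes the multiplicative characters,
\begin{equation}\label{W2}
\sum_\lambda W(\lambda)^2=\frac1{p-1}\sum_\chi|\widehat\omega(\chi)\widehat\omega(\chi^k)|^2\leq\frac1{p-1}\sum_\chi|\widehat\omega(\chi)|^4.
\end{equation}
The right side is the sum of $\omega(u_1)\cdots\omega(u_4)$ over the solutions of $u_1u_2=u_3u_4$ in $\F_p^*$. So we may replace $\omega$ there by a majorant. The integer $h=nu-pb$ runs through the residues mod $np$, and hence for $u\neq0$
$$ \omega(u)\ll\sum_{\substack{|h|\leq np/2\\ h\equiv nu\bmod p}}\frac n{n+|h|}\ll\sum_Y\frac nY\,|\{0<|h|\leq Y:h\equiv nu\text{ mod }p\}|, $$
where $Y$ runs through the numbers $n,2n,4n,\ldots$ up to $np$.

The congruence $h_1h_2\equiv h_3h_4$ mod $p$ has $O((Y^2+Y^4/p)p^\ve)$ solutions with $0<|h_i|\leq Y$. Indeed, given $h_3$ and $h_4$ there are $O(1+Y^2/p)$ choices for the integer $h_1h_2$, and the divisor bound applies. By \eqref{W2}, Minkowski's inequality and $n\leq\sqrt p$,
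$$ \Big(\sum_\lambda W(\lambda)^2\Big)^{1/4}\ll p^{\ve}\sum_Y\frac nY\big(Y^{1/2}+Yp^{-1/4}\big)\ll n^{1/2}p^{2\ve}. $$
By Cauchy's inequality and Lemma \ref{fourth}, the right side of \eqref{pars} is $O(np^{31/18+5\ve})$. This proves \eqref{ms1}.

For \eqref{ms2} repeat the argument with $\Delta_{ij}=N_{ij}-|I_i||I_j|/(p-1)$. The terms with $uv=0$ again vanish, and $\sigma(\lambda)$ is replaced by
$$ S(1,\lambda)-\frac1{p-1}=\sigma(\lambda)+O(d). $$
Since $\sum_\lambda W(\lambda)\ll n^2\log^2p$, this adds $O(d^2\log^4p)$ to the bound for $\sum\Delta_{ij}^2$. Finally $|I_i||I_j|/(p-1)=p/n^2+O(1/n)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $p\geq5$ and $2\leq n<p$. Define the height of $C\in\F_p^*$ by
$$ H(C):=\min\{|r|+|s|:(r,s)\in\Z^2\setminus\{(0,0)\},\ r\equiv Cs\text{ mod }p\}. $$
The box principle gives $H(C)\leq2\sqrt p<p$. So a minimizing pair has $p\nmid rs$ and $\gcd(r,s)=1$. We need a quantitative form of the results on linear maps in \cite{PartII}.

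\begin{lemma}\label{linear}
Let $H=H(C)$.
\begin{itemize}
\item[(a)] At most $nH$ pairs $(i,j)$ have $M_{ij}(C)\neq0$.
\item[(b)] Suppose that $H>n$ and $2n/\sqrt p\leq\delta\leq1/4$. Then $M_{ij}(C)\geq\delta p/(4n^2)$ for all but at most $2\delta n^2+n$ pairs. If $H\geq2n$ there are no exceptional pairs.
\end{itemize}
\end{lemma}

\begin{proof}
Take a minimizing pair $(r,s)$. Then $M_{ij}(C)$ counts the integer points $(x,y)\equiv(i,j)$ mod $n$ of the open square $(0,p)^2$ that lie on a line $rx-sy=mp$ with $m\in\Z$. Such a line meets the square when $m$ lies in a certain open interval $\mathscr J$, of length $H$ and with integer endpoints. It contains points congruent to $(i,j)$ exactly when
\begin{equation}\label{mcong}
mp\equiv ri-sj\text{ mod }n,
\end{equation}
and those points form a progression with step $n(s,r)$. Each $m$ satisfies \eqref{mcong} for exactly $n$ pairs $(i,j)$. This proves (a).

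Measure length along these lines in units of the vector $(s,r)$. The length of the chord cut out by the square is a concave function of $m\in\mathscr J$. At the midpoint it equals $p/\max(|r|,|s|)\geq p/H$. Let $\mathscr J'$ be the closed interval obtained by removing a length $\delta H$ from each end of $\mathscr J$. For $m\in\mathscr J'$ the chord has length at least $2\delta p/H$. So each integer $m\in\mathscr J'$ satisfying \eqref{mcong} contributes at least
$$ \frac{2\delta p}{Hn}-1\geq\frac{\delta p}{Hn} $$
to $M_{ij}(C)$.

If $H\geq2n$, then every pair $(i,j)$ has at least $\lfloor H/(2n)\rfloor\geq H/(4n)$ such $m$. If $n<H<2n$, then one such $m$ is enough, and the integers of $\mathscr J'$ miss at most $2\delta n+1$ classes mod $n$. This proves (b).
\end{proof}

\begin{lemma}\label{tall}
Suppose that $L\geq3$, $h\geq2$ and $p>h^4$. Then at least $L/(2\log_2h+2)$ elements of $\mathscr C$ have $H(C)>h$.
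\end{lemma}

\begin{proof}
Let $y$ generate $\mathscr G$, so that $y\neq\pm1$, and put $C_t=Ay^t$ for $t\in\Z$. Let $(r_t,s_t)$ be a minimizing pair for $C_t$. Call $t$ small if $H(C_t)\leq h$.

Suppose that $t-1$, $t$ and $t+1$ are small. Since $C_t^2=C_{t-1}C_{t+1}$, the integer
$$ r_t^2s_{t-1}s_{t+1}-s_t^2r_{t-1}r_{t+1} $$
is divisible by $p$. Its modulus is at most $(r_t^2+s_t^2)h^2\leq h^4<p$, so it is zero.

Thus along a run of $m\geq2$ consecutive small $t$, the rational numbers $r_t/s_t$ form a geometric progression. Its ratio is congruent to $y$ mod $p$, and so is not $\pm1$. The $(m-1)$-th power of that ratio has numerator and denominator at most $h^2$ in modulus. Hence $2^{m-1}\leq h^2$. So any $\lfloor2\log_2h\rfloor+2$ consecutive integers include one that is not small. The lemma follows, since $C_t$ has period $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis on $k$ says that $L\geq3$.

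(a) We may assume that $n$ is large. Put $\delta=n^{-1/27}$, so that $2n/\sqrt p\leq\delta\leq1/4$. Let $\mathscr C'$ be the set of $C\in\mathscr C$ with $H(C)>n$. Lemma \ref{tall} gives $|\mathscr C'|\gg L/\log n$. By Lemma \ref{linear}(b), only $O(\delta n^2)$ pairs $(i,j)$ are exceptional for more than half of the $C\in\mathscr C'$. Every other pair has
\begin{equation}\label{lower}
\frac1L\sum_{C\in\mathscr C}M_{ij}(C)\gg\frac{\delta p}{n^2\log n}.
\end{equation}
By \eqref{ms1}, at most $O(\delta^{-2}n^3p^{-5/18+\ve})$ pairs satisfy both \eqref{lower} and $N_{ij}=0$. Since $p>n^4$, for small $\ve$ we obtain
$$ Z(f,n)\ll\delta n^2+\delta^{-2}n^{2-1/9+4\ve}\ll n^{2-1/28}. $$

(b) Use Lemma \ref{tall} with $h=2n$, and Lemma \ref{linear}(b) with $\delta=1/4$. This is allowed since $p>16n^4\geq64n^2$. Now \eqref{lower} holds for every pair, and \eqref{ms1} gives the result.
\end{proof}

\section{Proof of the example}

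\begin{proof}[Proof of Example \ref{sharp}]
Let $p\equiv1$ mod $8$ and $k=(p+3)/4$. Then $k$ is odd and $k\equiv1$ mod $(p-1)/4$, so \eqref{range} holds for any $A$ prime to $p$, and $L=4$. Suppose that
\begin{equation}\label{ab}
a^2+b^2\equiv0\text{ mod }p,\qquad a=a_1a_2,\quad b=b_1b_2,\quad p\nmid ab.
\end{equation}
Then $\mathscr G=\{\pm1,\pm a/b\}$. Taking $A\equiv b_1/a_1$ gives $\mathscr C=\{\pm b_1/a_1,\pm a_2/b_2\}$. If $N_{ij}\neq0$ then $M_{ij}(C)\neq0$ for some $C\in\mathscr C$. By Lemma \ref{linear}(a), it is therefore enough to find, for each fixed $0<\eta<1/10$, arbitrarily large $p\equiv1$ mod $8$ for which \eqref{ab} has a solution with $|a_i|,|b_i|\ll p^{1/4+\eta}$.

Let $X$ be a large integer, $Y=\lfloor X^\eta\rfloor$ and $R=X^{1/2-\eta}$. Let $\mathscr R$ be the set of primes in $(R,2R]$. For $1\leq t\leq Y$ consider the linear forms
$$ \alpha_t=tx-y,\qquad\beta_t=x+ty, $$
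for which $\alpha_t^2+\beta_t^2=(t^2+1)(x^2+y^2)$. Any two of these $2Y$ forms have a nonzero determinant of modulus less than $R$. Let $\Theta_t(x,y)$ be the number of ordered pairs of distinct $q,q'\in\mathscr R$ with $q\mid\alpha_t$ and $q'\mid\beta_t$. Put
$$ \mu:=\sum_{\substack{q,q'\in\mathscr R\\ q\neq q'}}\frac1{qq'}\asymp\frac1{\log^2X}. $$
Write $\mathbb E$ for the average over the box $1\leq x,y\leq X$. We claim that, for $t\neq t'$,
\begin{equation}\label{moments}
\mathbb E\,\Theta_t=\mu+O(X^{-2\eta}),\qquad\mathbb E\,\Theta_t\Theta_{t'}=\mu^2+O(X^{-2\eta}),\qquad\mathbb E\,\Theta_t^2\ll1.
\end{equation}

A sublattice of $\Z^2$ of index $Q$, with shortest nonzero vector $w$, has $X^2/Q+O(1+X/|w|)$ points in the box. Summing over the $O(R^2)$ pairs $q,q'$ gives the first estimate.

For the second estimate, take $q_1\neq q_2$ and $q_3\neq q_4$ in $\mathscr R$. The conditions
$$ q_1\mid\alpha_t,\qquad q_2\mid\beta_t,\qquad q_3\mid\alpha_{t'},\qquad q_4\mid\beta_{t'} $$
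define a lattice of index $q_1q_2q_3q_4$. This is because no prime occurs more than twice, and any two of the forms are independent modulo each $q_i$. Its shortest vector has $|w|\ll R^2\leq X$. A given nonzero $w$ of this size lies in $O(1)$ of these lattices if none of the four forms vanishes at $w$. Otherwise exactly one form vanishes, so $w$ lies on one of four lines and in $O(R)$ of the lattices. The errors therefore total $O(X(R^2+R\log X))=O(X^{2-2\eta})$, as required.

For the third estimate, note that $\Theta_t\ll1$ except at the $O(X)$ points with $\alpha_t=0$, where $\Theta_t\ll R$. This proves \eqref{moments}.

It follows that $\mathbb E(\sum_t\Theta_t-Y\mu)^2\ll Y$. So $\sum_t\Theta_t$ vanishes at only $O(X^{2-\eta}\log^4X)$ points of the box. At most $XY$ points have $\alpha_t=0$ for some $t$. On the other hand, there are $\gg X^2/\log X$ primes $p\equiv1$ mod $8$ in $(X^2/2,X^2]$, and each is $x^2+y^2$ for a point of the box.

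Hence some such point has $\Theta_t>0$ and $\alpha_t\neq0$ for some $t$. Take $a=\alpha_t$ and $b=\beta_t$, with $a_1=q$ and $b_1=q'$. Then $0<|a|,|b|\leq2XY<p$, so \eqref{ab} holds, and $|a_i|,|b_i|\leq2X^{1/2+2\eta}\ll p^{1/4+\eta}$.
\end{proof}

\end{document}
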